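\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
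\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\CH}{CH}

\begin{document}

\title{The unramified Brauer group of arbitrary tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wei constructed the unramified Brauer group of the norm one torus of a Galois extension $K/k$ from characters of $\Gal(\bar k/K)$. We extend the construction to all tori and determine exactly the fields over which this is possible. Over a number field, one finite set of characters serves for all varieties that become rational over $K$, and in every cohomological degree. We bound the number of characters in terms of $\Gal(K/k)$. Over totally imaginary fields the bound is optimal for nilpotent groups.
\end{abstract}

\maketitle

\section{Introduction}

All fields in this paper have characteristic zero, and $\Gamma_k$ is the absolute Galois group of $k$. For a smooth geometrically integral $k$-variety $X$ we write $X^c$ for a smooth compactification. Thus $\Br(X^c)$ is the unramified Brauer group of $X$. Classes coming from $k$ are called constant. Suppose $X$ is a principal homogeneous space of a torus $T$, split by a finite Galois extension $K/k$ with group $G$. Then $\Br(X^c)$ modulo constants embeds into
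$$\Sha^2_\omega(G,\widehat T)=\Ker\Big[H^2(G,\widehat T)\to\prod_{g\in G}H^2(\langle g\rangle,\widehat T)\Big].$$
Over a number field, $\Br(X^c)$ governs the Hasse principle and weak approximation for $X$ (\cite{San}). So one wants algebras that represent its elements.

Wei \cite[Theorem 5]{Wei} found such algebras for the variety $N_{K/k}(\Xi)=\alpha$. He determined the characters $\chi$ of $\Gamma_K$ for which $\Cor_{K/k}(\Xi,\chi)$ is unramified, and proved that these classes exhaust the group modulo constants if $H^3(k,\Z)=0$. He pointed out that the construction problem is open for general tori. Harpaz, Wei and Wittenberg \cite[\S2.1]{HWW} extended the unramifiedness criterion to norms from \'etale algebras. Particular multinorm equations are treated in \cite{CT14,BP,BL}. All these constructions concern norm tori. For unramified cohomology of degrees $3$ and $4$, exact sequences and computations can be found in \cite{BM,LW,DL}.

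Our purpose is to solve the construction problem for all tori. In \S\ref{tori} we take invertible functions $\Xi_1,\dots,\Xi_r$ on $X_K$ that generate the $G$-module $\widehat T$. We show that every unramified class is, up to a constant, a sum
$$\Cor_{K/k}(\Xi_1,\chi_1)+\dots+\Cor_{K/k}(\Xi_r,\chi_r),$$
provided $H^3(k',\Z)=0$ for all finite extensions $k'/k$. This hypothesis holds for number fields and $p$-adic fields. It is also necessary (Theorem \ref{main}).

In \S\ref{varieties} we fix the characters and let the functions vary. There are finitely many characters, depending only on $K/k$, which give all unramified classes of all degrees $\geq2$ on all varieties that become stably rational over $K$ (Theorem \ref{universal}). If $k$ is a totally imaginary number field, their number is
$$\rho(G)=\max_{p,\,S}\left\lceil\frac{\dim H^2(G,S)}{\dim S}\right\rceil,$$
where $S$ runs through the simple $\F_p[G]$-modules. For nilpotent $G$ this number cannot be lowered (Theorem \ref{sharp}). Over any field, we also characterize the abelian extensions of $K$ whose characters suffice for all varieties.

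In \S\ref{number} the field $k$ is a number field. We exhibit one ray class field of $K$ that supplies the characters for every torus split by $K$ (Theorem \ref{ray}).

\section{The Brauer group when $T$ is an arbitrary torus}\label{tori}

We fix a finite Galois extension $K/k$ with group $G$ of order $n\geq 2$. For a $G$-lattice $M$ we have $H^1(K,M)=0$, hence an exact sequence
\begin{equation}\label{inf}
0\to H^2(G,M)\to H^2(k,M)\to H^2(K,M).
\end{equation}
We regard $H^2(G,M)$ as a subgroup of $H^2(k,M)$.

Let $k'/k$ be finite. A character of $\Gamma_{k'}$ is an element $\chi\in H^1(k',\Q/\Z)=H^2(k',\Z)$. If $M$ is a discrete $\Gamma_k$-module and $m\in M^{\Gamma_{k'}}$, we write $(m,\chi)\in H^2(k',M)$ for the cup product. The element $m$ defines a map $\Z[\Gamma_k/\Gamma_{k'}]\to M$. Under Shapiro's isomorphism, the induced map on $H^2$ is
\begin{equation}\label{shapiro}
H^2(k',\Z)\to H^2(k,M),\qquad \chi\mapsto\Cor_{k'/k}(m,\chi)
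\end{equation}
(see \cite[Lemma 2]{Wei}). For $m\in M^{\Gamma_K}$, $\sigma\in G$ and $k\subset k'\subset K$, we have the usual rules
\begin{equation}\label{rules}
\begin{aligned}
\Cor_{K/k}(\sigma m,\chi)&=\Cor_{K/k}(m,\sigma^{-1}\chi),\\
\Cor_{k'/k}(N_{K/k'}m,\psi)&=\Cor_{K/k}(m,\Res\psi).
\end{aligned}
\end{equation}

{\it We say that $k$ satisfies {\rm (H)} if $H^3(k',\Z)=0$ for every finite extension $k'/k$.}

By a theorem of Tate, number fields and $p$-adic fields satisfy (H) (see \cite[Theorem 4]{Se77}). So do real closed fields and fields of cohomological dimension $\leq1$.

Consider the nontrivial elements of $G$ that are induced by involutions of $\Gamma_k$, and let $\cC$ be a set of representatives of their conjugacy classes. For number fields these elements are the complex conjugations at the real places of $k$ that become complex in $K$. Thus $\cC=\emptyset$ if $k$ is totally imaginary, and $|\cC|\leq1$ if $k=\Q$.

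The next lemma is classical for number fields. The second half of the proof adapts an argument familiar from mod $2$ cohomology (compare \cite{Ara}).

\begin{lemma}\label{real}
Suppose $k$ satisfies {\rm (H)}. Let $M$ be a $\Gamma_k$-lattice. If $x\in H^3(k,M)$ vanishes over every real closure of $k$, then $x=0$.
\end{lemma}

\begin{proof}
Let $k^+=k(\sqrt{-1})$ and let $p$ be a prime. Passing to the limit, we have $H^3(k',\Z)=0$ for every algebraic extension $k'/k$. If $k'\supset k^+(\mu_{p^\infty})$, the $p$-primary part of $\Br(k')$ is $H^2(k',\Q_p/\Z_p)\subset H^3(k',\Z)=0$. Hence $\mathrm{cd}_p\,k^+(\mu_{p^\infty})\leq1$ by \cite[II.2.3]{Se}. The group $\Gal(k^+(\mu_{p^\infty})/k^+)$ is a closed subgroup of $\Z_p^\times$ without elements of order $p$, so $\mathrm{cd}_p\,k^+\leq2$. Together with (H), this shows that $k^+$ has strict cohomological dimension $\leq2$ (\cite[I.3.2, I.3.3]{Se}). We may therefore assume $k^+\neq k$.

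For a nonsquare $a$ in a field $F\supset k$, let $\Z^a$ be $\Z$ twisted by the character of $F(\sqrt a)/F$, and let $e_a$ be the nonzero element of $H^1(F,\Z^a)=\Z/2$. Its reduction mod $2$ is $(a)\in H^1(F,\Z/2)$. For every module $M'$ there is an exact sequence
\begin{multline}\label{quad}
H^j(F(\sqrt a),M')\xrightarrow{\Cor}H^j(F,M')\xrightarrow{e_a}H^{j+1}(F,M'\otimes\Z^a)\\
\xrightarrow{\Res}H^{j+1}(F(\sqrt a),M').
\end{multline}
In particular, over $k$, multiplication by $e=e_{-1}$ is injective in degrees $\geq3$.

Assume $x\neq0$. Then $e^jx\neq0$ for all $j$. By Zorn's lemma there is a maximal algebraic extension $F/k$ over which all the $e^jx$ remain nonzero. Since $e$ dies over $k^+$, we have $\sqrt{-1}\notin F$. Since $2e=0$, the field $F$ has no proper extension of odd degree. So $\Gamma_F$ is a pro-$2$ group.

Suppose $a$ and $-a$ are both nonsquares in $F$. For large $j$, the class $z=e^jx_F$ dies over $F(\sqrt a)$ and over $F(\sqrt{-a})$. By \eqref{quad} it is a multiple of $e_a$ and a multiple of $e_{-a}$. As $(a)\cup(-a)=0$, the reduction of $z$ mod $2$ is killed by $(-a)$ and by $(a)$, hence by $(-1)$. Thus $ez$ is divisible by $2$, and $e^2z=0$. This contradicts the choice of $F$.

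Therefore $F^\times/F^{\times2}$ has order $2$, and $\Gamma_F$ is procyclic. If it is finite, then $F$ is real closed by the Artin--Schreier theorem. Otherwise $\Gamma_F\cong\Z_2$ and $H^3(F,M)=0$. In both cases $x_F=0$, a contradiction.
\end{proof}

\begin{proposition}\label{form}
Let $M$ be a $G$-lattice generated by $m_1,\dots,m_r$, and let $\Omega$ be the kernel of the corresponding map $\Z[G]^r\to M$. Let $a\in H^2(G,M)$. Suppose one of the following holds:
\begin{enumerate}[(i)]
\item $H^3(k,\Omega)=0$;
\item $k$ satisfies {\rm (H)}, and $a$ vanishes on $\langle c\rangle$ for all $c\in\cC$.
\end{enumerate}
Then $a=\sum_j\Cor_{K/k}(m_j,\chi_j)$ for some characters $\chi_j$ of $\Gamma_K$.
\end{proposition}

\begin{proof}
By \eqref{shapiro}, these sums form the kernel of the boundary map $\delta:H^2(k,M)\to H^3(k,\Omega)$. This settles case (i). In case (ii), the restriction of $a$ to a real closure factors through the trivial group or through a conjugate of some $\langle c\rangle$. So $a$, and hence $\delta a$, vanishes over every real closure. Lemma \ref{real} gives $\delta a=0$.
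\end{proof}

Now let $T$ be a torus split by $K$, and $X$ a principal homogeneous space of $T$. Then $X_K$ is isomorphic to a split torus, and
$$\widehat T=K[X]^\times/K^\times=\bar k[X]^\times/\bar k^\times.$$
We use the same letter for an invertible function and its class in $\widehat T$. We recall the standard description of $\Br(X^c)$ (\cite[Proposition 9.5]{CTS}, \cite[Th\'eor\`eme 8.1]{BDH}; see \cite[\S2.1]{HWW}). It lies in the subgroup $H^2(k,\bar k[X]^\times)$ of $\Br(X)$. An element $A$ of this subgroup has an image $\bar A\in H^2(k,\widehat T)$. It is constant if and only if $\bar A=0$, and unramified if and only if $\bar A\in\Sha^2_\omega(G,\widehat T)$.

Let $\Xi_1,\dots,\Xi_r\in K[X]^\times$ generate the $G$-module $\widehat T$, and let $\Omega\subset\Z[G]^r$ be the module of relations among them.

{\it We say that characters $\chi_1,\dots,\chi_r$ of $\Gamma_K$ satisfy the condition $(*)$ if
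$$\sum_{\sigma\in C\backslash G}\ \sum_{j=1}^r\lambda(\sigma\Xi_j)\,\Cor_{K/K^C}(\sigma\chi_j)=0\quad\text{in }H^1(K^C,\Q/\Z)$$
for every cyclic subgroup $C\subset G$ and every $\lambda\in\Hom_C(\widehat T,\Z)$.}

\begin{theorem}\label{main}
Let $k$ be a field of characteristic $0$.
\begin{enumerate}[(a)]
\item The class $\sum_j\Cor_{K/k}(\Xi_j,\chi_j)$ lies in $\Br(X^c)$ if and only if the $\chi_j$ satisfy $(*)$.
\item Suppose $k$ satisfies {\rm (H)}, or $H^3(k,\Omega)=0$. Then every element of $\Br(X^c)$ is the sum of a constant and a class $\sum_j\Cor_{K/k}(\Xi_j,\chi_j)$.
\item Suppose $k$ does not satisfy {\rm (H)}. Then there is a $k$-torus $T$ with an unramified Brauer class outside the subgroup generated by the constants and all $\Cor_{k'/k}(\Xi,\chi)$, where $k'/k$ is finite, $\Xi\in k'[T]^\times$, and $\chi$ is a character of $\Gamma_{k'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
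(a) Call the class $A$. By the double coset formula, the left side of $(*)$ is $\lambda_*(\Res_{K^C}\bar A)$. For $C=1$ the condition says that $\bar A$ dies over $K$. By \eqref{inf}, this means $\bar A\in H^2(G,\widehat T)$. Assume this. For cyclic $C$, Tate duality and periodicity give a perfect pairing
$$\widehat H^0(C,\Hom(\widehat T,\Z))\times H^2(C,\widehat T)\to H^2(C,\Z)\subset H^2(K^C,\Z).$$
So the condition for $C$ says that $\bar A$ vanishes on $C$.

(b) Apply Proposition \ref{form} to $\bar A\in\Sha^2_\omega(G,\widehat T)$.

(c) Take a finite extension $k_1/k$ and $0\neq\gamma\in H^3(k_1,\Z)$. Choose the Galois extension $K/k$ so large that $\gamma$ is inflated from $H=\Gal(K/k_1)$. Define $T$ by the sequence
$$0\to\Z[G/H]\to\Z[G]\to\widehat T\to0,$$
where a coset is sent to the sum of its elements. Then $H^2(G,\widehat T)=H^3(H,\Z)$, and $H^2(C,\widehat T)\cong H^1(C,\Z[G/H])=0$ for cyclic $C$. As $T(k)\neq\emptyset$, we obtain $A\in\Br(T^c)$ such that the boundary of $\bar A$ in $H^3(k,\Z[G/H])=H^3(k_1,\Z)$ is $\gamma$. On the other hand $H^1(k',\Z[G/H])=0$, so every element of $\widehat T^{\Gamma_{k'}}$ lifts to $\Z[G]^{\Gamma_{k'}}$. Hence every class $\Cor_{k'/k}(\Xi,\chi)$ has boundary zero.
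\end{proof}

\begin{remark}
Let $X$ be given by $N_{K/k}(\Xi)=\alpha$. Then $\Xi$ generates $\widehat T$, and $\Omega=\Z$. The integers $\lambda(\sigma\Xi)$, $\sigma\in C\backslash G$, are subject only to having sum zero. So $(*)$ says that $\chi$ is $G$-invariant. Equivalently, $\chi$ factors through a central extension of $K/k$, which is Wei's condition (use \cite[Lemma 4]{Wei} and the fact that a central extension of a cyclic group is abelian). Thus (a) and (b) contain \cite[Theorem 5]{Wei}.
\end{remark}

\section{The case that $X$ is an arbitrary variety}\label{varieties}

In \S\ref{complete} we decompose one universal cohomology class. In \S\ref{construction} we transport the decomposition to all varieties. Lower bounds are proved in \S\ref{lower}.

\subsection{Complete abelian extensions}\label{complete}

Choose an exact sequence of $G$-modules
\begin{equation}\label{rel}
0\to R\to\Z[G]^d\to\Z[G]\to\Z\to0,
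\end{equation}
and let $u\in H^2(G,R)$ be its class. Thus $R$ is a relation module (see \cite{Gru}), and $u$ is the class that defines the generic $G$-crossed product. For a subgroup $H$ we have $\widehat H^j(H,R)=\widehat H^{j-2}(H,\Z)$. So $H^1(H,R)=0$, and $H^2(H,R)$ is cyclic of order $|H|$, generated by the restriction of $u$. For every $G$-module $M$, the map
\begin{equation}\label{onto}
\Hom_G(R,M)\to H^2(G,M),\qquad\varphi\mapsto\varphi_*u,
\end{equation}
is surjective.

{\it Let $L/K$ be a finite abelian extension which is Galois over $k$. We call $L$ complete if the class $\varepsilon\in H^2(G,\Gal(L/K))$ of the group extension $\Gal(L/k)$ has order $n$.}

\begin{lemma}\label{order}
Let $k$ be any field and $L$ as above. Then $L$ is complete if and only if $u$ is a sum of classes $\Cor_{K/k}(w,\chi)$ with $w\in R$ and $\chi$ a character of $\Gal(L/K)$.
\end{lemma}

\begin{proof}
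Put $B=\Gal(L/K)$, $B^\vee=\Hom(B,\Q/\Z)$ and $\cG=\Gal(L/k)$. Choose an exact sequence $0\to\Omega\to\Z[G]^r\to R\to0$, and put $I=\Omega\otimes\Q/\Z$. The group $H^3(G,\Omega)=H^2(G,I)$ is cyclic of order $n$, generated by $\delta u$.

The sums in question form the image of $H^2(\cG,\Z[G]^r)$ in $H^2(\cG,R)\subset H^2(k,R)$. So $u$ is such a sum if and only if $\delta u$ dies in $H^2(\cG,I)$. By the five term exact sequence, the kernel of $H^2(G,I)\to H^2(\cG,I)$ consists of the classes $\varphi_*\varepsilon$ with $\varphi\in\Hom_G(B,I)$. The condition is therefore that some $\varphi_*\varepsilon$ has order $n$.

Now $\Hom(B,I)=B^\vee\otimes\Omega$. Cup product with $\delta u$ identifies $\widehat H^{-3}(G,B^\vee)$ with $\widehat H^0(G,\Hom(B,I))$, and $\widehat H^{-1}(G,\Q/\Z)$ with $H^2(G,I)$. Up to sign, $(\varphi,\varepsilon)\mapsto\varphi_*\varepsilon$ becomes the Tate duality pairing
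$$\widehat H^{-3}(G,B^\vee)\times H^2(G,B)\to\widehat H^{-1}(G,\Q/\Z)\cong\Z/n.$$
This pairing is perfect. So a suitable $\varphi$ exists exactly when $\varepsilon$ has order $n$.
\end{proof}

Let $\rho=\rho(G)$ be as in the introduction.

\begin{proposition}\label{decomp}
\begin{enumerate}[(a)]
\item Suppose $k$ satisfies {\rm (H)}. Then there are $w_j\in R$, $w_c\in R^c$, and characters $\chi_j$ of $\Gamma_K$ and $\psi_c$ of $\Gamma_{K^c}$, such that
\begin{equation}\label{u}
u=\sum_{j=1}^{\rho}\Cor_{K/k}(w_j,\chi_j)+\sum_{c\in\cC}\Cor_{K^c/k}(w_c,\psi_c).
\end{equation}
\item Suppose $k$ is arbitrary and $L$ is complete. Then \eqref{u} holds without the second sum, and with characters $\chi_j$ of $\Gal(L/K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first allow any number of terms in the first sum. Then (b) is Lemma \ref{order}. For (a), choose $w_c$ generating $\widehat H^0(\langle c\rangle,R)\cong\Z/2$, and a surjection
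$$Q=\Z[G]^r\oplus\bigoplus_{c\in\cC}\Z[G/\langle c\rangle]\longrightarrow R$$
sending the trivial coset of $\langle c\rangle$ to $w_c$. Let $\Omega$ be its kernel. The map is onto on $\widehat H^0(\langle c\rangle,-)$, and $H^1(\langle c\rangle,Q)=0$. Hence $H^3(\langle c\rangle,\Omega)\cong H^1(\langle c\rangle,\Omega)=0$. Also $H^3(\Z/2,\Omega)=0$ when the action is trivial. So $H^3(F,\Omega)=0$ for every real closure $F$, and $H^3(k,\Omega)=0$ by Lemma \ref{real}. Thus $u$ comes from $H^2(k,Q)$, and \eqref{shapiro} gives the identity.

It remains to shorten the first sum. Let $p\mid n$. We can write $R\otimes\Z_p=R_p\oplus P$, where $P$ is projective and $R_p$ is the second syzygy in the minimal projective resolution of $\Z_p$ over $\Z_p[G]$. By minimality, $\Hom_G(R_p,S)=H^2(G,S)$ for every simple $S$. Hence
$$\dim\Hom_G(R_p,S)\leq\rho\dim S=\dim\Hom_G(\Z_p[G]^\rho,S).$$
By Nakayama's lemma, $R_p$ has $\rho$ generators $w_{1,p},\dots,w_{\rho,p}$.

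The projector onto $R_p$ acts on $H^2(k,R\otimes\Z_p)$, which is the $p$-primary part of $H^2(k,R)$. (Here $R\otimes\Z_p$ is discrete.) It fixes the $p$-component $u_p$ of $u$, because $H^2(G,P)=0$. Apply it to the $p$-component of our identity, and use \eqref{rules} to move coefficients in $\Z_p[G]$ onto the characters. We get
$$u_p=\sum_{j=1}^\rho\Cor_{K/k}(w_{j,p},\chi_{j,p})+\sum_c\Cor_{K^c/k}(w_{c,p},\psi_{c,p}),$$
with $w_{c,p}\in R^c\otimes\Z_p$ and characters of $p$-power order. In case (b) the second sum is absent, and the $\chi_{j,p}$ are still characters of $\Gal(L/K)$. Finally choose $w_j\in R$ and $w_c\in R^c$ close to $w_{j,p}$ and $w_{c,p}$ for all $p\mid n$, and put $\chi_j=\sum_{p\mid n}\chi_{j,p}$ and $\psi_c=\sum_{p\mid n}\psi_{c,p}$.
\end{proof}

\subsection{Construction of the cohomology classes}\label{construction}

Let $\Z(i)$, $i\geq1$, be the \'etale motivic complex. By the theorem of Rost and Voevodsky (\cite[\S6]{Voe}), its cohomology on a smooth variety agrees with motivic cohomology in degrees $\leq i+1$. For a field $F$ we have
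\begin{equation}\label{h90}
\begin{gathered}
H^i(F,\Z(i))=K^M_i(F),\qquad H^{i+1}(F,\Z(i))=0,\\
H^{i+2}(F,\Z(i))=H^{i+1}(F,\Q/\Z(i)).
\end{gathered}
\end{equation}
So $s\in K_i^M(F)$ and $\chi\in H^2(F,\Z)$ have a cup product $(s,\chi)\in H^{i+1}(F,\Q/\Z(i))$. For $i=1$, \eqref{h90} is Hilbert's Theorem 90, and $(s,\chi)\in\Br(F)$ is the class of a cyclic algebra.

Let $X$ be a smooth geometrically integral $k$-variety with $X(K)\neq\emptyset$. We call $x\in H^{i+1}(k(X),\Q/\Z(i))$ \emph{$K$-constant} if its image over $K(X)$ comes from $H^{i+1}(K,\Q/\Z(i))$. Every algebraic Brauer class is $K$-constant for large $K$. If $X_K$ is stably rational, every unramified class is $K$-constant (\cite[\S4.1]{CT95}).

\begin{theorem}\label{universal}
\begin{enumerate}[(a)]
\item Suppose $k$ satisfies {\rm (H)}. There are characters $\chi_1,\dots,\chi_\rho$ of $\Gamma_K$ and $\psi_c$ of $\Gamma_{K^c}$ $(c\in\cC)$, depending only on $K/k$, with the following property. For every $X$ as above and every $i\geq1$, each $K$-constant class $x\in H^{i+1}(k(X),\Q/\Z(i))$ can be written as
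$$x=x_0+\sum_{j=1}^{\rho}\Cor_{K/k}(s_j,\chi_j)+\sum_{c\in\cC}\Cor_{K^c/k}(s_c,\psi_c),$$
with $x_0$ constant, $s_j\in K_i^M(K(X))$ and $s_c\in K_i^M(K^c(X))$.
\item Suppose $k$ is arbitrary and $L$ is complete. Then the same holds without the second sum, and with characters $\chi_j$ of $\Gal(L/K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the characters of Proposition \ref{decomp}. We work in the derived category of discrete $\Gamma_k$-modules. Let $\pi:\operatorname{Spec}k(X)\to\operatorname{Spec}k$ be the structure map, and let $\cE$ be the cone of $\Z(i)\to\mathbf R\pi_*\Z(i)$. For $k'/k$ finite we have the exact sequence
$$H^j(k',\Z(i))\to H^j(k'(X),\Z(i))\to H^j(k',\cE)\to H^{j+1}(k',\Z(i)).$$
By \eqref{h90}, the map $K_i^M(k'(X))\to H^i(k',\cE)$ is onto. Since $X$ has a smooth $K$-point, $H^{i+2}(K,\Z(i))$ injects into $H^{i+2}(K(X),\Z(i))$. With \eqref{h90}, this gives $H^{i+1}(K,\cE)=0$.

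Let $\bar x:\Z\to\cE[i+2]$ be the image of $x$. It dies over $K$, because $x$ is $K$-constant. Let $P$ be the complex $\Z[G]^d\to\Z[G]$ in degrees $-1$ and $0$. Then \eqref{rel} gives a triangle
$$R[1]\to P\to\Z\xrightarrow{u}R[2],$$
and we have an exact sequence
$$0=H^{i+1}(K,\cE)^d\to\Hom(P,\cE[i+2])\to H^{i+2}(K,\cE).$$
So $\bar x$ vanishes on $P$. Therefore $\bar x=y_*u$ for some morphism $y:R\to\cE[i]$.

Lift $y_*w_j\in H^i(K,\cE)$ to $s_j\in K_i^M(K(X))$, and $y_*w_c\in H^i(K^c,\cE)$ to $s_c\in K_i^M(K^c(X))$. The map $y_*$ commutes with corestriction and with cup product by characters. Applying it to \eqref{u}, we see that $x$ and the two sums in the statement have the same image in $H^{i+2}(k,\cE)$. So the difference is constant.
\end{proof}

For tori we can keep the functions invertible in degrees $2$ and $3$.

\begin{corollary}\label{cor-tori}
Suppose $k$ satisfies {\rm (H)}. Let $X$ be a principal homogeneous space of a torus $T$ split by $K$.
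\begin{enumerate}[(a)]
\item Modulo constants, every element of $\Br(X^c)$ is a sum of $\rho+|\cC|$ classes $\Cor_{K/k}(\Xi,\chi)$ with $\Xi\in K[X]^\times$. The characters can be chosen to depend only on $K/k$.
\item If $G$ is abelian with $d$ generators and $|\cC|\leq1$, then each element is, modulo constants, a sum of $\binom d2$ such classes.
\item If $\cC=\emptyset$, then every unramified class in $H^3(k(X),\Q/\Z(2))$ equals $\sum_{j=1}^\rho\Cor_{K/k}(s_j,\chi_j)$ modulo constants, where each $s_j$ is a sum of symbols $\{\Xi,\Xi'\}$ with $\Xi,\Xi'\in K[X]^\times$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $A\in\Br(X^c)$. By \eqref{onto}, $\bar A=\varphi_*u$ with $\varphi:R\to\widehat T$. Since $\bar A$ vanishes on $\langle c\rangle$, the map $\varphi$ is zero on $H^2(\langle c\rangle,R)$, hence on $\widehat H^0(\langle c\rangle,R)$. So $\varphi(w_c)$ is a norm from $K$ to $K^c$. Now apply $\varphi_*$ to \eqref{u} and use \eqref{rules}.

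(b) An element of order $2$ in a finite abelian group lies in a cyclic direct factor. So we can write $G$ as a product of $d$ cyclic groups, one of which contains $\cC$. In the extension of $G$ by $\widehat T$ with class $\bar A$, lift a generator of each factor to an element of the same order. The lifts generate an extension of $G$ by the submodule $M\subset\widehat T$ generated by their $\binom d2$ commutators. Its class $a\in H^2(G,M)$ maps to $\bar A$ and vanishes on each of the $d$ factors. Apply Proposition \ref{form} to $a$.

(c) For smooth $X$ there is an exact sequence (\cite[Proposition 2.9]{Kahn})
$$0\to\CH^2(X)\to H^4(X,\Z(2))\to H^0(X,\mathcal H^3(\Q/\Z(2)))\to0.$$
Lift the given class to $x\in H^4(X,\Z(2))$. As $X_K$ is a split torus, $\CH^2(X_K)=0$, so $x$ becomes constant on $X_K$. The motive of a split torus is a sum of motives $\Z(a)[a]$, indexed by the products of $a$ distinct coordinates. Hence $H^3(X_K,\Z(2))=0$, and $H^2(X_K,\Z(2))$ is generated by symbols of invertible functions. The proof of Theorem \ref{universal} now applies with $\pi:X\to\operatorname{Spec}k$, and it gives $s_j\in H^2(X_K,\Z(2))$.
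\end{proof}

\begin{example}
Let $k=\Q$. If $K/\Q$ is biquadratic, then by (b) a single class $\Cor_{K/\Q}(\Xi,\chi)$ suffices for every torus split by $K$, as it does for the norm one torus. By \cite[Theorems B and D]{GKKL}, we have $\rho(G)\leq3$ for symmetric and alternating groups, and $\rho(G)\leq18$ for quasisimple groups. So for these Galois groups $4$, respectively $19$, characters of $\Gamma_K$ give the unramified Brauer groups of all principal homogeneous spaces of all tori split by $K$.
\end{example}

\subsection{Lower bounds}\label{lower}

We first realize $u$ by an unramified class. As on Ch\^atelet surfaces, norm equations are used to kill residues. By a \emph{$K$-variable} we mean the tautological function on a copy of the Weil restriction $\mathrm R_{K/k}(\G_m)$. Over $K$, its $G$-conjugates are independent coordinates.

\begin{lemma}\label{Y}
Let $k$ be any field. There exist a smooth $k$-variety $Y$ with $Y_K$ rational, a class $A\in\Br(Y^c)$ split by $K$, and a $\Gamma_k$-homomorphism $\theta:\bar k(Y)^\times/\bar k^\times\to R$, such that $\theta_*A=u$.
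\end{lemma}

\begin{proof}
Let $T_0$ be the torus with character lattice $R\oplus\Z[G]e$. We view its characters as functions and write them multiplicatively. Let $r_1,\dots,r_s$ be a $\Z$-basis of $R$. Consider the pairs $(H,x)$, where $H\neq1$ is a subgroup of $G$ and $x\in\{e,er_1,\dots,er_s\}$. For each pair take a new $K$-variable $t$, and a new $K$-variable $z_\beta$ for each $\beta$ in a basis of $K/K^H$. In the product of $T_0$ and these copies of $\mathrm R_{K/k}(\G_m)$, define $Y$ by the equations
\begin{equation}\label{eqY}
\prod_{\tau\in H}\tau(z_\beta)=\sum_{\tau\in H}\tau(\beta xt^n)
\end{equation}
and their $G$-conjugates.

Distinct equations involve disjoint sets of coordinates $\sigma(z_\beta)$, and each can be solved for one of them. So $Y_K$ is the complement, in a split torus, of the zeros of the right hand sides. In particular it is smooth and rational, and $\Pic(\overline Y)=0$.

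For a fixed pair $(H,x)$, the monomials $\tau(xt^n)$, $\tau\in G$, can replace the $\tau(e)$ as coordinates. Each right hand side is a linear form involving at least two of them, hence is geometrically irreducible. No two right hand sides agree up to a unit. Indeed, the ratios of the monomials determine the pair $(H,x)$ and the coset $\sigma H$, and the vectors $(\tau\beta)_{\tau\in\sigma H}$ are linearly independent. It follows that $W=\bar k[Y]^\times/\bar k^\times$ is the direct sum of $R$ and the free $\Z[G]$-module on $e$ and all the $K$-variables. So $H^1(k',W)=0$ for every finite $k'/k$. As $\Div(\overline Y)$ is a permutation module, the sequence
$$0\to W\to\bar k(Y)^\times/\bar k^\times\to\Div(\overline Y)\to0$$
splits. Let $\theta$ be a retraction onto $R$, and let $A$ be the image of $u$ in $H^2(G,K(Y)^\times)\subset\Br(k(Y))$. Then $\theta_*A=u$.

It remains to show that $A$ is unramified. Let $w$ be the valuation of a prime divisor of $Y^c_K$, and $H\subset G$ its stabilizer. The residue of $A$ at the divisor below $w$ is $w_*(u|_H)\in H^2(H,\Z)$. We may assume $H\neq1$. For a pair $(H,x)$, put $y=xt^n$, and let $\Tr=\sum_{\tau\in H}\tau$. We have $w(\Tr(\beta y))\geq w(y)$. We also have $y=\sum_\beta\beta^*\Tr(\beta y)$, where $(\beta^*)$ is the dual basis. Hence, by \eqref{eqY},
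$$w(y)=\min_\beta w(\Tr(\beta y))=|H|\min_\beta w(z_\beta).$$
So $|H|$ divides $w(x)$ for all $x$. Thus $w:R\to\Z$ is $|H|$ times an $H$-homomorphism, and the residue is zero.
\end{proof}

\begin{corollary}\label{necessary}
Let $k$ be any field, and $L/K$ a finite abelian extension which is Galois over $k$. The conclusion of Theorem \ref{universal}(b) holds if and only if $L$ is complete.
\end{corollary}

\begin{proof}
If the conclusion holds for the class $A$ of Lemma \ref{Y}, apply $\theta_*$ and then Lemma \ref{order}.
\end{proof}

If $\cC\neq\emptyset$, there is no complete extension. Indeed, $u$ survives over a real closure that does not contain $K$, while every corestriction from $K$ dies there. So the second sum in Theorem \ref{universal}(a) cannot be omitted.

\begin{lemma}\label{inject}
Let $G$ be a finite group and $q>1$ a power of a prime $p$. There is a Galois extension $K/k$ of totally imaginary number fields, with group $G$, such that $H^2(G,\Z/q)\to H^2(k,\Z/q)$ is injective.
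\end{lemma}

\begin{proof}
Let $0\neq\gamma\in H^2(G,\Z/q)$. Its restriction to a Sylow $p$-subgroup $P$ defines a nonsplit central extension $\widetilde P$ of $P$. The subgroup $\Z/q$ meets $\widetilde P^q[\widetilde P,\widetilde P]$ nontrivially. For otherwise it would embed in an abelian quotient killed by $q$, it would be a direct factor there, and the extension would split. So there are elements of $\widetilde P$ for which
$$\zeta=a^q[b_1,c_1]\cdots[b_s,c_s]$$
is a nontrivial element of $\Z/q$.

Let $F$ be an unramified extension of $\Q_p(\mu_q)$ of large odd degree, the same for all $\gamma$. By the theorems of Demushkin and Serre (\cite{Se63}), the maximal pro-$p$ quotient of $\Gamma_F$ has $[F:\Q_p]+2$ generators and the single relator
$$x_1^q[x_1,x_2][x_3,x_4]\cdots\quad(q\neq2),\qquad x_1^2x_2^4[x_2,x_3][x_4,x_5]\cdots\quad(q=2).$$
Send $x_1$ to $a$. Send $x_2$ to $1$, and also $x_3$ if $q=2$. Send the next $s$ pairs to $(b_j,c_j)$, and the remaining generators to $1$. The relator goes to $\zeta$, so we get a homomorphism $f_\gamma:\Gamma_F\to P\subset G$. The value of the relator does not change when the images are multiplied by elements of $\Z/q$. So $f_\gamma$ does not lift to $\widetilde P$, that is, $f_\gamma^*\gamma\neq0$.

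We now use weak approximation and Krasner's lemma twice. First, there is a totally imaginary number field $k_0$ with distinct places $v_\gamma$ whose completions are $F$. Embed $G$ in $S_n$, so that $f_\gamma$ defines an \'etale $F$-algebra of degree $n$. Second, there is a polynomial of degree $n$ over $k_0$ that defines this algebra at $v_\gamma$ for every $\gamma$. By prescribing all cycle types at further places, we make its Galois group $S_n$. Let $K$ be its splitting field, and $k=K^G$. For a suitable embedding $K\to\overline F$ above $v_\gamma$, the induced map $\Gamma_F\to S_n$ is $f_\gamma$. Then $k$ embeds in $F$, and the inflation of $\gamma$ is nonzero over $F$.
\end{proof}

\begin{theorem}\label{sharp}
Let $G$ be a finite group and $p$ a prime dividing its order. Each of the following holds for some Galois extension $K/k$ of totally imaginary number fields with group $G$.
\begin{enumerate}[(a)]
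\item There is a smooth projective $k$-variety, rational over $K$, with a Brauer class that is not a sum of a constant and fewer than $\dim H^2(G,\F_p)$ classes $\Cor_{k'/k}(f,\chi)$. Here the finite extensions $k'/k$, the rational functions $f$ over $k'$, and the characters $\chi$ of $\Gamma_{k'}$ are arbitrary.
\item There is a torus $T$ split by $K$ with an unramified Brauer class that is not a sum of a constant and fewer than $\dim H^3(G,\Z)/p$ classes $\Cor_{k'/k}(\Xi,\chi)$ with $\Xi\in k'[T]^\times$.
\end{enumerate}
In particular, the number $\rho(G)$ in Theorem \ref{universal} is optimal for every nilpotent group. The number $\binom d2$ in Corollary \ref{cor-tori}(b) is optimal for every abelian group, if $d$ is its minimal number of generators.
\end{theorem}

\begin{proof}
Take $K/k$ as in Lemma \ref{inject}. Suppose $M$ is a $G$-lattice and $a\in H^2(G,M)$ equals $\sum_{j=1}^r\Cor_{k_j/k}(m_j,\chi_j)$. Consider the homomorphism
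\begin{equation}\label{test}
\Hom_G(M,\Z/q)\to H^2(G,\Z/q)\subset H^2(k,\Z/q),\qquad\varphi\mapsto\varphi_*a.
\end{equation}
Its value at $\varphi$ depends only on $(\varphi(m_j))_j\in(\Z/q)^r$. So its image, and every subgroup of its image, is generated by $r$ elements.

(a) Let $q=p$, and take the class $A$ of Lemma \ref{Y}. If $A$ is a sum of $r$ terms and a constant, then $u=\theta_*A$ is a sum of $r$ terms. By \eqref{onto}, the image of \eqref{test} for $a=u$ is $H^2(G,\F_p)$. So $r\geq\dim H^2(G,\F_p)$.

(b) Let $q$ be the $p$-part of $n$. Let $J$ be the character lattice of the norm one torus of $K/k$, so that $\Sha^2_\omega(G,J)=H^2(G,J)\cong H^3(G,\Z)$. The augmentation induces a map $J\to\Z/n$, and this isomorphism factors through $H^2(G,\Z/n)$. So the $p$-part of $H^2(G,J)$ injects into $H^2(G,\Z/q)$. Let $a_1,\dots,a_s$ be a minimal set of generators of this $p$-part. Take $\widehat T=J^s$ and $a=(a_1,\dots,a_s)$. The image of \eqref{test} contains a copy of the $p$-part, so $r\geq s$.

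If $G$ is nilpotent, nontrivial simple modules have no cohomology, so $\rho(G)=\max_p\dim H^2(G,\F_p)$. If $G$ is abelian, $H^3(G,\Z)$ is dual to $\bigwedge^2G$, which needs $\binom d2$ generators.
\end{proof}

\begin{remark}
Two questions are left open. We have not determined the optimal number of terms for every finite group. For tori in degrees $\geq4$, we do not know whether the $s_j$ can be built from invertible functions.
\end{remark}

\section{The case that $k$ is a number field}\label{number}

We now locate the characters in a ray class field. For norm one tori this is the classical problem of realizing the Schur multiplier by a central extension, for which see \cite{Miy}.

Let $I_K$ and $C_K$ be the id\`ele group and the id\`ele class group of $K$, and $\Art$ the Artin map. For a positive integer $N$, let $U_N\subset I_K$ be the group of id\`eles that are units congruent to $1$ mod $N$ at all finite places and positive at all real places. Put $E_N=K^\times\cap U_N$. Let $\Delta$ be the product of the rational primes that lie below a prime ramified in $K/k$, and put $m=2n\Delta$. Choose $N$ such that
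\begin{equation}\label{modulus}
m\mid N\qquad\text{and}\qquad E_N\subset E_m^{\,2n}.
\end{equation}
Such an $N$ exists by Chevalley's theorem on congruence subgroups of the unit group (\cite{Che}). Let $L$ be the narrow ray class field of $K$ modulo $N$, so that $\Gal(L/K)=I_K/K^\times U_N$.

\begin{theorem}\label{ray}
Let $k$ be a number field. For every principal homogeneous space $X$ of every torus split by $K$, the characters in Theorem \ref{main}(b) can be chosen to factor through $\Gal(L/K)$. If $\cC=\emptyset$, then $L$ is complete.
\end{theorem}

\begin{proof}
Let $M$ be a $G$-lattice generated by $m_1,\dots,m_r$. Let $a\in H^2(G,M)$ vanish on the decomposition groups of all infinite places. We will show that $a=\sum_j\Cor_{K/k}(m_j,\chi_j)$ with characters $\chi_j$ of $\Gal(L/K)$. The first claim is the case $M=\widehat T$. The second is the case $M=R$, $a=u$, by Lemma \ref{order}.

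By Tate--Nakayama duality (\cite[Corollary I.4.7]{Mil}), the pairing
$$H^2(k,M)\times\Hom_G(M,C_K)\to\Q/\Z,\qquad\langle a,h\rangle=\operatorname{inv}_k(h_*a),$$
has trivial left kernel. Moreover $\langle\Cor_{K/k}(m_j,\chi),h\rangle=\chi(\Art h(m_j))$. So it suffices to prove that $h_*a=0$ whenever $h$ takes values in the subgroup $U_N/E_N$ of $C_K$. Indeed, $\langle a,-\rangle$ then factors through
$$h\mapsto(\Art h(m_j))_j\in\Gal(L/K)^r,$$
and any extension to a character $(\chi_j)$ of $\Gal(L/K)^r$ will do.

Let $h'$ be the composite of such an $h$ with $U_N/E_N\to U_m/E_m^2$. The group $E_m$ is torsion free, since $m\geq4$. So by \eqref{modulus}, the inclusion $E_N\to E_m^2$ is the $n$-th power of a $G$-homomorphism, and it induces zero on $H^3(G,-)$. The boundary of $h'_*a$ in $H^3(G,E_m^2)$ comes from $H^3(G,E_N)$, so it vanishes. Hence $h'_*a$ is the image of some $b\in H^2(G,U_m)$. It is enough to show that $b$ dies in
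$$H^2(G,I_K)=\bigoplus_vH^2(G_w,K_w^\times),$$
where $w$ is a place above $v$ and $G_w$ is its decomposition group. There are three cases.

(i) $w$ is finite and unramified in $K/k$. The component of $b$ comes from $H^2(G_w,\mathcal O_w^\times)=0$.

(ii) $w$ is ramified and lies above $p$. By the logarithm, $1+2p\mathcal O_w$ is torsion free, and its group of $n$-th powers is $1+m\mathcal O_w$. So the inclusion $1+m\mathcal O_w\to K_w^\times$ is the $n$-th power of a $G_w$-homomorphism. It induces zero on $H^2(G_w,-)$.

(iii) $w$ is infinite. Since $a$ vanishes on $G_w$, the restriction of $b$ to $G_w$ comes from $H^2(G_w,E_m^2)$. The inclusion $E_m^2\to E_m$ is the square of a $G_w$-homomorphism, and $|G_w|\leq2$. So the restriction of $b$ is zero.
\end{proof}

Thus one reciprocity law decides solvability for all tori split by $K$.

\begin{corollary}
Let $X$ be a principal homogeneous space of a torus $T$ split by $K$, and let $\Xi_1,\dots,\Xi_r\in K[X]^\times$ generate the $G$-module $\widehat T$. Then $X(k)\neq\emptyset$ if and only if $X$ has an adelic point $x$ such that all the id\`eles $\Xi_j(x)\in I_K$ have trivial Artin symbol in $\Gal(L/K)$.
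\end{corollary}

\begin{proof}
A rational point gives principal id\`eles. Conversely, the sum of the local invariants of $\Cor_{K/k}(\Xi_j,\chi)$ at an adelic point $x$ is $\chi(\Art\Xi_j(x))$. By Theorem \ref{ray}, a point $x$ as in the statement is orthogonal to $\Br(X^c)$. The Brauer--Manin obstruction to the Hasse principle is the only one for $X$ (\cite[Corollaire 8.7]{San}), so $X(k)\neq\emptyset$.
\end{proof}

\end{document}
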